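\documentclass[10pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm1}{Theorem}[section]
\newtheorem{def1}[thm1]{Definition}
\newtheorem{cor1}[thm1]{Corollary}
\newtheorem{prop1}[thm1]{Proposition}
\newtheorem{ex1}[thm1]{Example}

\DeclareMathOperator{\Span}{span}

\begin{document}

\title[Counting minimal systems of generators]
{A short count of the minimal systems of binomial generators of a toric ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{toric ideal, minimal Markov basis, double counting}
\subjclass{13F20, 05A15}

\begin{abstract}
Let $I_A$ be the toric ideal of a vector configuration $A$ whose semigroup is pointed. Charalambous, Katsabekis and Thoma found a product formula for the number of minimal systems of binomial generators of $I_A$. We give a short proof of their formula, over any field, by linear algebra and one double count. The proof uses neither the connectivity criterion for Markov bases nor any fact about trees. The description of the minimal systems by spanning trees, on which the original proof rests, follows as a corollary.
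\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field and let $A=\{{\bf a}_1,\ldots,{\bf a}_m\}$ be a configuration of nonzero vectors of $\mathbb{Z}^n$. We assume that the semigroup $\mathbb{N}A$ of their nonnegative integer combinations is {\em pointed}, that is, $\mathbb{N}A\cap(-\mathbb{N}A)=\{{\bf 0}\}$. A monomial ${\bf x}^{\bf u}$ of $K[x_1,\ldots,x_m]$ has {\em $A$-degree}
\[ \deg_A({\bf x}^{\bf u})=\sum_{i=1}^m u_i{\bf a}_i, \]
and the monomials of $A$-degree ${\bf b}$ form the {\em fiber} of ${\bf b}$. By a {\em binomial} of $A$-degree ${\bf b}$ we mean the difference of two distinct monomials of this fiber, taken up to sign. The binomials of all $A$-degrees generate the {\em toric ideal} $I_A$. We write $\nu(I_A)$ for the number of sets of binomials that generate $I_A$ and are minimal under inclusion.

In Algebraic Statistics these sets are known as minimal Markov bases, and Takemura and Aoki \cite{TA} studied their structure and uniqueness. Charalambous, Katsabekis and Thoma computed $\nu(I_A)$ in \cite[Theorem 2.9]{CKT}. They start from the connectivity criterion of Diaconis and Sturmfels \cite{DS}, show by following paths in the fibers that minimal systems correspond to families of spanning trees, and then sum over the degree sequences of these trees with a refinement of Cayley's formula. The same passage through trees underlies \cite[Section 1.3]{DSS}, \cite{CTV} and \cite{CM}; the last of these enumerates the trees by Pr\"ufer codes. The tree count that is needed is a formula of Moon, see \cite{Mo}, which Cameron and Kagan \cite{CK} derive from the matrix-tree theorem. There is also a description of the minimal generators by Nakayama's lemma and simplicial homology, due to Briales, Campillo, Mariju\'an and Pis\'on \cite{BCMP}; see also Ojeda and Vigneron-Tenorio \cite{OV}.

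In this note we count the generators directly, so that both the passage to trees and their enumeration drop out. In each $A$-degree a minimal system is a basis of a quotient space determined by a partition of the fiber. Factoring out one element of the basis merges two blocks of the partition and leaves a problem of the same kind. The resulting recursion is solved in one line. Two ideas are borrowed. The reduction to bases is the graded Nakayama lemma, used as in \cite{BCMP, OV}. Double counting along successive mergers, in which blocks of sizes $t_i,t_j$ receive the weight $t_i+t_j$, comes from Pitman's work on forests and the additive coalescent \cite{Pi}. Our contribution is to run this count on the bases themselves.

Section \ref{count} contains the whole proof. Apart from elementary linear algebra, it quotes only Dickson's lemma and Hilbert's basis theorem, both for finiteness. In Section \ref{consequences} we recover the spanning trees and the uniqueness of the minimal system of a generic toric ideal.

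\section{Counting the minimal generating sets}\label{count}

We write ${\bf c}\leq{\bf b}$ when ${\bf b}-{\bf c}\in\mathbb{N}A$. By our assumptions on $A$, this is a partial order on $\mathbb{N}A$ and $1$ is the only monomial of $A$-degree ${\bf 0}$. Hence no monomial of a fiber divides another, and the fibers are finite by Dickson's lemma. Every ${\bf c}\leq{\bf b}$ in $\mathbb{N}A$ is the $A$-degree of a divisor of a monomial in the fiber of ${\bf b}$. So there are finitely many such ${\bf c}$, and we may argue by induction on ${\bf b}$. The formula is stated in terms of the following graphs from \cite{CKT}.

\begin{def1}
{\rm For ${\bf b}\in\mathbb{N}A$, let $I_{A,{\bf b}}$ be the ideal generated by the binomials of $A$-degree strictly smaller than ${\bf b}$. The graph $G({\bf b})$ has the fiber of ${\bf b}$ as its vertex set, and two distinct monomials are adjacent when they are congruent modulo $I_{A,{\bf b}}$.}
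\end{def1}

Congruence is transitive, so the connected components of $G({\bf b})$ are just the congruence classes in the fiber.

Let $V_{\bf b}$ and $W_{\bf b}$ be the parts of $A$-degree ${\bf b}$ of $I_A$ and $I_{A,{\bf b}}$ respectively. If an ideal is generated by binomials, then its part of $A$-degree ${\bf b}$ is spanned over $K$ by those monomial multiples of the generators that have $A$-degree ${\bf b}$. In particular both $V_{\bf b}$ and $W_{\bf b}$ are spanned by binomials.

For vector spaces $W\subset V$, a {\em basis of $V$ modulo $W$} is a minimal set $S\subset V$ with $V=\Span(S)+W$. Equivalently, $S$ maps bijectively onto a basis of $V/W$. The first proposition is the graded Nakayama lemma in the form we need.

\begin{prop1}\label{nakayama}
Let $\mathcal{F}$ be a set of binomials and let $\mathcal{F}_{\bf b}$ consist of its elements of $A$-degree ${\bf b}$. Then $\mathcal{F}$ generates $I_A$ minimally if and only if $\mathcal{F}_{\bf b}$ is a basis of $V_{\bf b}$ modulo $W_{\bf b}$ for every ${\bf b}\in\mathbb{N}A$.
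\end{prop1}

\noindent\textbf{Proof.} We claim that $\mathcal{F}$ generates $I_A$ if and only if
\begin{equation}\label{spanning}
V_{\bf b}=\Span(\mathcal{F}_{\bf b})+W_{\bf b}\qquad\textrm{for every }{\bf b}\in\mathbb{N}A.
\end{equation}
If $\mathcal{F}$ generates $I_A$, then $V_{\bf b}$ is spanned by products ${\bf x}^{\bf w}B$ of $A$-degree ${\bf b}$ with $B\in\mathcal{F}$. Such a product lies in $\mathcal{F}_{\bf b}$ if ${\bf w}={\bf 0}$ and in $W_{\bf b}$ otherwise, which gives (\ref{spanning}). Conversely, assume (\ref{spanning}) and suppose inductively that the ideal $(\mathcal{F})$ contains $V_{\bf c}$ for all ${\bf c}<{\bf b}$. Then it contains $I_{A,{\bf b}}$, hence $W_{\bf b}$, and hence $V_{\bf b}$. This proves the claim.

The condition (\ref{spanning}) at ${\bf b}$ involves no part of $\mathcal{F}$ other than $\mathcal{F}_{\bf b}$. Therefore $\mathcal{F}$ is minimal exactly when every $\mathcal{F}_{\bf b}$ is minimal subject to its own condition. \qed\\

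Next we count these bases. Fix ${\bf b}$. For any partition $P$ of the fiber of ${\bf b}$, let $W(P)\subset V_{\bf b}$ be the span of the binomials whose two monomials lie in the same block. Let $c(P)$ be the number of bases of $V_{\bf b}$ modulo $W(P)$ that consist of binomials.

\begin{prop1}\label{bases}
If $P$ has $k$ blocks, of sizes $t_1,\ldots,t_k$, and $N=t_1+\cdots+t_k$, then
\[ \dim V_{\bf b}/W(P)=k-1 \qquad\textrm{and}\qquad c(P)=t_1\cdots t_k\,N^{k-2}. \]
\end{prop1}

\noindent\textbf{Proof.} The differences of $t$ distinct monomials span a space of dimension $t-1$. Thus $\dim V_{\bf b}=N-1$ and, as the blocks are disjoint, $\dim W(P)=N-k$. This gives the first equality.

We prove the second by induction on $k$. For $k=1$ the only basis is the empty set, and $t_1N^{-1}=1$. For $k\geq 2$ we count the pairs $(S,B)$ in which $S$ is a binomial basis modulo $W(P)$ and $B\in S$. Choosing $S$ first gives $(k-1)\,c(P)$ pairs.

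Now choose $B$ first. It cannot lie in $W(P)$, so its monomials belong to two different blocks $i<j$, and for given $i,j$ there are $t_it_j$ such binomials. Up to sign they are all congruent modulo $W(P)$. Hence each of them satisfies
\begin{equation}\label{merge}
W(P)+KB=W(P_{ij}),
\end{equation}
where $P_{ij}$ is obtained from $P$ by merging the two blocks. Since $\dim W(P_{ij})=\dim W(P)+1$, each such $B$ is nonzero modulo $W(P)$. So $S\mapsto S\setminus\{B\}$ is a bijection from the binomial bases modulo $W(P)$ that contain $B$ to the binomial bases modulo $W(P_{ij})$. In $P_{ij}$ the two sizes $t_i,t_j$ are replaced by $t_i+t_j$, and the inductive hypothesis gives
\[
(k-1)\,c(P)=\sum_{i<j}t_it_j\,c(P_{ij})=t_1\cdots t_k\,N^{k-3}\sum_{i<j}(t_i+t_j).
\]
Every $t_i$ occurs $k-1$ times in the last sum, which therefore equals $(k-1)N$. Dividing by the positive integer $k-1$ completes the induction. \qed\\

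The two propositions yield the formula of \cite[Theorem 2.9]{CKT}.

\begin{thm1}\label{main}
Let $t_1({\bf b}),\ldots,t_{n_{\bf b}}({\bf b})$ be the sizes of the $n_{\bf b}$ connected components of $G({\bf b})$. Then
\[
\nu(I_A)=\prod_{{\bf b}\in\mathbb{N}A}t_1({\bf b})\cdots t_{n_{\bf b}}({\bf b})\,\bigl(t_1({\bf b})+\cdots+t_{n_{\bf b}}({\bf b})\bigr)^{n_{\bf b}-2},
\]
and all but finitely many factors are equal to $1$.
\end{thm1}

\noindent\textbf{Proof.} Let $P_{\bf b}$ be the partition of the fiber into the components of $G({\bf b})$. The space $W_{\bf b}$ is spanned by the binomials it contains, and these are the binomials with both monomials in one component. Thus $W_{\bf b}=W(P_{\bf b})$. By Proposition \ref{nakayama}, a minimal system amounts to an independent choice of one of $c(P_{\bf b})$ bases for each ${\bf b}$, and Proposition \ref{bases} shows that $c(P_{\bf b})$ is the factor displayed. Finally, by Hilbert's basis theorem finitely many binomials generate $I_A$. Outside their $A$-degrees (\ref{spanning}) gives $V_{\bf b}=W_{\bf b}$, so that $c(P_{\bf b})=1$. \qed\\

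The proof also shows that every minimal system has exactly $n_{\bf b}-1$ elements of $A$-degree ${\bf b}$. We illustrate the double count with an example.

\begin{ex1}
{\rm Take $a_1=1$, $a_2=2$ and $a_3=a_4=3$, so that $I_A=(x_2-x_1^2,\ x_3-x_1^3,\ x_4-x_1^3)$. Only the $A$-degrees $2$ and $3$ contribute generators. The graph $G(2)$ has two isolated vertices and gives the factor $1$. The components of $G(3)$ are $\{x_1^3,x_1x_2\}$, $\{x_3\}$ and $\{x_4\}$. Each of the four binomials joining the first component to another one leaves blocks of sizes $3$ and $1$, and so extends to a basis in three ways. The binomial $x_3-x_4$ leaves two blocks of size $2$ and extends in four ways. Hence $2\,c(P_3)=4\cdot 3+4$ and $\nu(I_A)=8$, in agreement with the value $2\cdot 1\cdot 1\cdot 4$ of Theorem \ref{main}.}
\end{ex1}

\section{Spanning trees and generic toric ideals}\label{consequences}

A set $S$ of binomials of $A$-degree ${\bf b}$ defines a multigraph $H(S)$ whose vertices are the components of $G({\bf b})$. Each element of $S$ gives one edge, possibly a loop, joining the components that contain its two monomials. We now recover \cite[Theorems 2.6 and 2.7]{CKT}. Under this correspondence Proposition \ref{bases} becomes Moon's formula.

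\begin{cor1}
A set $\mathcal{F}$ of binomials generates $I_A$ minimally if and only if $H(\mathcal{F}_{\bf b})$ is a tree for every ${\bf b}\in\mathbb{N}A$.
\end{cor1}

\noindent\textbf{Proof.} Add the elements of $\mathcal{F}_{\bf b}$ to $W_{\bf b}=W(P_{\bf b})$ one at a time. A binomial inside a block changes nothing, and any other merges two blocks by (\ref{merge}). Thus $\Span(\mathcal{F}_{\bf b})+W_{\bf b}=W(Q)$, where $Q$ has one block for each connected component of $H(\mathcal{F}_{\bf b})$. By the dimension formula of Proposition \ref{bases}, this space is $V_{\bf b}$ exactly when $H(\mathcal{F}_{\bf b})$ is connected. The minimal connected multigraphs on a given vertex set are the trees, so the result follows from Proposition \ref{nakayama}. \qed

\begin{cor1}\label{unique}
We have $\nu(I_A)=1$ if and only if every disconnected graph $G({\bf b})$ has exactly two vertices.
\end{cor1}

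\noindent\textbf{Proof.} A connected graph contributes the factor $1$ in Theorem \ref{main}. For $k\geq 2$ we have $N\geq 2$, so the positive integer $t_1\cdots t_kN^{k-2}$ equals $1$ exactly when $k=2$ and $t_1=t_2=1$. \qed\\

This is a form of \cite[Theorem 2.12]{CKT}. Following Peeva and Sturmfels \cite{PS}, we call $I_A$ {\em generic} when it has a minimal system in which every binomial involves all the variables. The last corollary is found in \cite{PS} and in \cite[Theorem 3.1]{CKT}, and our use of common variables follows the latter.

\begin{cor1}
A generic toric ideal has exactly one minimal system of binomial generators.
\end{cor1}

\noindent\textbf{Proof.} Let $\mathcal{F}$ be a minimal system as in the definition, and let $G({\bf b})$ be disconnected, so that ${\bf b}\neq{\bf 0}$. Two distinct monomials of the fiber with a common variable are adjacent, since their difference is a multiple of a binomial of smaller $A$-degree. Consequently, if a binomial of $A$-degree ${\bf b}$ involves all the variables, then every component of $G({\bf b})$ contains one of its two monomials. Applying this to an element of $\mathcal{F}_{\bf b}$ gives $n_{\bf b}=2$.

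Suppose that $W_{\bf b}\neq 0$. Then some binomial, and hence some $B\in\mathcal{F}$, has $A$-degree smaller than ${\bf b}$. A monomial multiple of $B$ of $A$-degree ${\bf b}$ involves all the variables and has both monomials in one component. This forces $G({\bf b})$ to be connected, a contradiction. So $W_{\bf b}=0$, both components are single vertices, and Corollary \ref{unique} applies. \qed

\end{document}
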